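\documentclass{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Load Balancing with Individually Heterogeneous Jobs and Servers:\\ A Staircase Law for the Optimal Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the smallest heavy-traffic delay that any load balancing policy can achieve when the service rate depends on both the job and the server, and neither comes from a finite set of types. Job types range over a $d$-dimensional cube. Each of $n$ servers has its own speed and its own preferred type, and its efficiency falls with the $r$th power of the distance from that type. With identical servers, waiting vanishes at every load $1-n^{-b}$ with $b<1$. We show that job--server interactions replace this behavior by a staircase. Let $\theta=r/(r+d)$ and $b_m=\theta+\cdots+\theta^m$. For $b<1$, the optimal mean number of jobs per server converges to the integer $m$ when $b_{m-1}<b<b_m$, and it diverges when $b\geq r/d$. For quadratic efficiency loss in the Halfin--Whitt regime, the limit is $1$ if $d=1$, $2$ if $d=3$ and infinite if $d\geq4$, while $d=2$ is critical. The lower bound holds for all dispatching and scheduling rules, and it is attained by a hierarchical version of Join-the-Shortest-Queue. With shared buffers, waiting vanishes along the entire staircase, so $m$ is also the exact price of assigning jobs on arrival.
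\end{abstract}

\section{Introduction}

How long a job takes in a data center depends on where it runs. Machines differ in their processors, their memory and the data they hold, and jobs differ in how much they need each of these. A dispatcher therefore has two goals: a short queue and a suitable server. Close to capacity the goals conflict, because every poorly placed job uses up some of the spare capacity that keeps queues short. It is basic to ask how much delay this conflict makes unavoidable.

For identical exponential servers there is no conflict, and Join-the-Shortest-Queue (JSQ) is optimal \cite{Win}. Its diffusion limit in the Halfin--Whitt regime \cite{HW}, where $n$ servers work at load $1-\Theta(n^{-1/2})$, was found by Eschenfeldt and Gamarnik \cite{EG}, and Braverman \cite{Bra} justified it in steady state. Waiting continues to vanish at loads $1-n^{-b}$ with $b<1$ \cite{LY19}. Even at $b=1$, JSQ stays within a constant factor of a system with one shared queue \cite{GW}.

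This picture survives when the rate depends on the server alone. Bhambay et al.~\cite{BBM} treated finitely many speeds, and Liu and Ying \cite{LY25} proved vanishing waiting with a different speed at each server. B\"uke, Mukhopadhyay and Tekin \cite{BMT} derived Halfin--Whitt limits for individually heterogeneous servers under general tie-breaking, and showed that favoring fast servers is the asymptotically optimal rule. They left open the case in which rates depend jointly on the job and the server. That question is our starting point.

Heavy-traffic results for jointly dependent rates mostly concern finitely many types. Harrison and L\'opez \cite{HL} and Stolyar \cite{Sto} considered a fixed number of servers. Many-server pools are studied, for example, in \cite{AMS,AS,HAP}. Zhao and Mukherjee \cite{ZM} allowed a continuum of job and server types and constructed policies with vanishing waiting probability at a fixed subcritical load. Their policies approximate the rate function by a step function. The approximation loses capacity, so their results do not extend to loads tending to one.

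Two other lines of work are closest to ours in their conclusions. In spatial service systems, Besbes, Castro and Lobel \cite{BCL} found, using a state-dependent queue as a model, that the square-root staffing exponent is replaced by $2/3$. Kanoria \cite{Kan} obtained dimension-dependent laws for dynamic matching through a hierarchical algorithm. The first step of our staircase reflects the same balance between idleness and distance. Integer-valued limits for queue lengths appear in the work of Brightwell, Fairthorne and Luczak \cite{BFL} and of Varma, Castro and Maguluri \cite{VCM} on sampling a growing number of identical servers. Those results describe a given policy with limited information. The staircase found here is the optimum over all policies with full information about the state.

\subsection{Contributions}
\begin{enumerate}
\item[(C1)] \textbf{The optimal delay with a continuum of job and server types}\\
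We identify the limit of the optimal mean queue length at load $1-n^{-b}$ for every $b\in(0,1)$ outside an explicit sequence of critical exponents. The limit is an integer or infinity. Each transition is located up to a constant factor in the spare capacity (Theorem~\ref{thm:main}).

\item[(C2)] \textbf{A lower bound for all policies}\\
A level-crossing inequality limits the fraction of servers with $j+1$ jobs in terms of the fraction with $j$ jobs. It allows history-dependent routing, preemption and idling.

\item[(C3)] \textbf{A hierarchical JSQ policy}\\
Our policy applies JSQ inside small cells of similar servers. A server whose queue is running out may draw jobs from a larger cell, whose size depends on how few jobs it has left. Thin streams of jobs equalize the load across cells.

\item[(C4)] \textbf{The price of immediate dispatch}\\
Shared buffers eliminate waiting along the whole staircase (Theorem~\ref{thm:shared}). The ratio between the two optimal response times tends to $m$, which can be arbitrarily large.
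\end{enumerate}

Section~2 fixes notation, Section~3 describes the model and Section~4 states the results. Section~5 builds the hierarchy of cells. Sections~6 and~7 prove the lower and upper bounds. Supporting arguments are in the appendices.

\section{Notation}

We write $\II(\cdot)$ for an indicator and $z^+=\max\{z,0\}$. The symbol $|\cdot|$ denotes Euclidean norm, cardinality or volume, as appropriate. Positive constants $c$ and $C$ may change between lines. They may depend on the model and on the fixed parameters $m$, $\delta$ and $\eta$, but not on $n$, the load or the policy. We write $a_n\asymp a_n'$ if $c\leq a_n/a_n'\leq C$. For a non-negative process $Z$, its long-run mean is
\[
\av{Z}:=\limsup_{T\to\infty}\frac1T\int_0^T\EE[Z(t)]\,dt .
\]

\section{The Model and Its Capacity}

The $n$th system has $n$ servers and starts empty. Jobs arrive as a Poisson process of rate $\Lambda$. Their types are i.i.d.\ with law $\alpha$ on $[0,1]^d$ and are observed on arrival. A job of type $x$ needs an exponential service time with rate $\mu_k(x)$ at server $k$. Its realized service requirement is not known in advance.

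A \emph{dispatching policy} assigns each job irrevocably to a server when it arrives. At all times it also divides at most one unit of effort at each server among the jobs there. A job receiving effort $e$ completes at rate $e\mu_k(x)$. Decisions may use the rates, the whole past and independent randomization. Let $q_k(t)$ be the number of jobs at server $k$, including any in service.

\begin{assumption}\label{asm}
There is an exponent $r>0$, with $r\geq2$ if $d=1$, such that the following hold.
\begin{enumerate}[(i)]
\item The mean service times can be written as
\begin{equation}\label{eq:rates}
\frac1{\mu_k(x)}=\frac{p(x)\,(1+g_k(x))}{v_k},\qquad c|x-y_k|^r\leq g_k(x)\leq C|x-y_k|^r,
\end{equation}
where $p$ is positive and continuous and each $g_k$ is measurable.
\item The pairs $(y_k,v_k)$ are i.i.d.\ in $[0,1]^d\times[v_{\min},v_{\max}]$, where $0<v_{\min}\leq v_{\max}<\infty$. With $\bar v=\EE[v_1]$, there is a strictly positive Lipschitz probability density $f$ on $[0,1]^d$ such that
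\[
p(x)\,\alpha(dx)=f(x)\,dx,\qquad \EE[v_1\II(y_1\in dx)]=\bar v f(x)\,dx .
\]
\end{enumerate}
\end{assumption}

Thus $p(x)$ is the mean size of a job, $v_k$ is the speed of a server, $y_k$ is its preferred type, and $g_k(x)$ is the extra work caused by a mismatch. If $p\equiv1$ and $g_k\equiv0$, \eqref{eq:rates} reduces to the rate model of \cite{BMT}. Under Assumption~\ref{asm}, all rates lie in a fixed interval $[\mu_{\min},\mu_{\max}]\subset(0,\infty)$. We condition on the servers throughout, and all results hold for almost every realization of them.

The quantities $p$ and $v_k$ need not be physical sizes and speeds. They play the role of dual prices in the static allocation problem \cite{HL}, and the assumption is a regularity condition on its solution. Here are three examples; the first two are verified in Appendix~\ref{app:examples}.
\begin{enumerate}[(E1)]
\item Let $d=1$ and $\mu_k(x)=\sigma_kK(x,z_k)$, where $K>0$ is any $C^2$ function on $[0,1]^2$ with $\partial_x\partial_z\log K>0$. Let the job types and the i.i.d.\ server types $z_k$ have any positive Lipschitz densities. Let the factors $\sigma_k$ be i.i.d., independent of the $z_k$, and bounded away from $0$ and $\infty$. The assumption holds with $r=2$.
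\item In any dimension, multiplicative rates $\mu_k(x)=\exp(x\cdot z_k)$ give a family of examples with $r=2$.
\item Uniform types, uniform $y_k$ and mean service times $1+|x-y_k|$ give a spatial model with $r=1$, for $d\geq2$.
\end{enumerate}

The \emph{capacity} $\Lambda^*$ is the supremum of the rates $\Lambda$ for which there are routing probabilities $h_k(x)\geq0$, with $\sum_kh_k(x)=1$, such that
\begin{equation}\label{eq:capacity}
\Lambda\int\frac{h_k(x)}{\mu_k(x)}\,\alpha(dx)\leq1\qquad\text{for all }k.
\end{equation}
We take $\Lambda=(1-\varepsilon)\Lambda^*$ with $0<\varepsilon<1$, and study
\[
\cL_n(\varepsilon):=\inf\ \frac1n\Big\langle\sum_{k=1}^nq_k\Big\rangle,
\]
where the infimum is over all dispatching policies. When $\varepsilon\to0$, Lemma~\ref{lem:capacity} gives $\Lambda/n\to\bar v$. By Little's law, $\cL_n$ is then asymptotically the optimal mean response time in units of the mean service time $1/\bar v$. Waiting can be made to vanish precisely when $\cL_n\to1$.

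\section{Main Results}

We state the results here and prove them in the following sections. Define
\begin{equation}\label{eq:exponents}
\gamma:=\frac rd,\qquad\theta:=\frac r{r+d},\qquad b_0:=0,\qquad b_m:=\theta+\cdots+\theta^m=\gamma(1-\theta^m).
\end{equation}
The exponents $b_m$ increase to $\gamma$.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{asm} holds, and fix an integer $m\geq1$ with $b_{m-1}<1$.
\begin{enumerate}[(a)]
\item There is a constant $C_m$ such that, uniformly in $\varepsilon\in(0,1)$,
\[
\cL_n(\varepsilon)\geq m-C_m\,\varepsilon\, n^{b_{m-1}}-o(1).
\]
\item For every $\delta>0$ there is a constant $C_{m,\delta}$ such that, for all large $n$,
\[
\cL_n(\varepsilon)\leq m+\delta\qquad\text{whenever}\qquad \varepsilon\geq C_{m,\delta}\Big(n^{-b_m}+\frac{(\log n)^5}n\Big).
\]
This bound is attained with servers that work first-come-first-served (FCFS) and never idle while they have jobs.
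\end{enumerate}
\end{theorem}

The two bounds meet between consecutive critical exponents, which gives the staircase at once.

\begin{corollary}\label{cor:stairs}
If $\varepsilon_nn^{b_{m-1}}\to0$, $\varepsilon_nn^{b_m}\to\infty$ and $n\varepsilon_n/(\log n)^5\to\infty$, then $\cL_n(\varepsilon_n)\to m$. In particular, for $0<b<1$,
\[
\lim_{n\to\infty}\cL_n(n^{-b})=
\begin{cases}
m&\text{if }b_{m-1}<b<b_m,\\
\infty&\text{if }b\geq\gamma.
\end{cases}
\]
\end{corollary}

Equivalently, when $b_m<1$, spare capacity of order $n^{1-b_m}$ is necessary and sufficient to bring the mean response time close to $m$ service times. For $r=d=2$ these orders are $n^{1/2},n^{1/4},n^{1/8},\ldots$. For $r=1$ and $d=2$ they are $n^{2/3},n^{5/9},n^{14/27},\ldots$, and the first agrees with \cite{BCL}. In example (E1), the optimal response time doubles when the spare capacity falls below order $n^{1/3}$.

The next corollary specializes Theorem~\ref{thm:main} to the regime of \cite{BMT}.

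\begin{corollary}\label{cor:HW}
Let $r=2$ and $\varepsilon_n=\varsigma n^{-1/2}$ with $\varsigma>0$. Then $\cL_n(\varepsilon_n)$ tends to $1$ if $d=1$, to $2$ if $d=3$, and to $\infty$ if $d\geq4$. If $d=2$, all its limit points lie in $[1,2]$. They approach $2$ as $\varsigma\to0$ and approach $1$ as $\varsigma\to\infty$.
\end{corollary}

The exponents have a simple explanation. Let $u_j$ be the fraction of servers with $j$ jobs. Suppose such a server may draw on the job types normally shared by its $\nu_j$ nearest servers. It then receives a job at a rate of order $\nu_j$, so $u_j\approx u_{j+1}/\nu_j$. These jobs arrive at a rate of order $u_{j+1}$ per server, and each wastes work of order $(\nu_j/n)^\gamma$. Both this waste and the idle fraction $u_0$ must be at most of order $\varepsilon$. Taking $u_m=1$ and equating all the losses gives $\nu_j=n^{\theta^{j+1}}$ and $\varepsilon=n^{-b_m}$. This calculation ignores the fluctuations of the load across the type space. Much of the proof consists in showing that they can be removed at no greater cost.

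Our last result shows that the staircase is caused by committing jobs on arrival. Let $\cL_n^{\rm sh}(\varepsilon)$ be the optimal mean number of jobs per server when a job may wait in a shared buffer and is bound to a server only when its service begins.

\begin{theorem}\label{thm:shared}
Under Assumption~\ref{asm}, $\cL_n^{\rm sh}(n^{-b})\to1$ for all $0<b<\min\{\gamma,1\}$. Consequently, if $b<1$ and $b_{m-1}<b<b_m$, then $\cL_n(n^{-b})/\cL_n^{\rm sh}(n^{-b})\to m$.
\end{theorem}

\section{An Auxiliary Hierarchy of Cells}

From now on we assume $f\equiv1$. This loses no generality. The map whose $i$th coordinate is the conditional distribution function of $x_i$ given $x_1,\ldots,x_{i-1}$ sends $f$ to the uniform density. It is bi-Lipschitz because $f$ is positive and Lipschitz. Applying it to the types and to the $y_k$ only changes the constants in \eqref{eq:rates}.

We set server $n$ aside as a \emph{reserve} and call the others \emph{main} servers. Let $V=\sum_{k\leq n}v_k$ and $V'=V-v_n$. The cube is the cell of level $0$. Each cell of level $l$ is halved into two \emph{children} of level $l+1$, with the coordinates used in cyclic order. For a cell $B$ of level $l$, put
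\[
S_B:=\{k<n:y_k\in B\},\qquad V_B:=\sum_{k\in S_B}v_k,\qquad N_l:=n2^{-l}.
\]

The next lemma gives each cell a set of job types that exactly matches its total speed. Its proof, in Appendix~\ref{app:cells}, uses the slicing construction of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

\begin{lemma}\label{lem:cells}
Fix $\eta\in(0,1)$. For all large $n$, the cells $B$ of levels $l$ with $N_l\geq n^\eta$ can be assigned boxes $X_B\subset[0,1]^d$ with the following properties.
\begin{enumerate}[(i)]
\item The box of level $0$ is the cube, and the boxes of two children partition that of their parent.
\item $|X_B|=V_B/V'$ and $V_B\asymp|S_B|\asymp N_l$.
\item $X_B$ has diameter at most $C\big(2^{-l/d}+\sqrt{\log n/n}\big)$, and for all $x\in X_B$ and $k\in S_B$,
\[
g_k(x)\leq G_l:=C_0\big(2^{-\gamma l}+n^{-1}\log n\big),
\]
where $C_0$ is a constant.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:capacity}
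For every $\eta\in(0,1)$ and all large $n$,
\[
0\leq 1-\Lambda^*/V\leq C\big(n^{-\gamma(1-\eta)}+n^{-1}\log n\big).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:capacity} by $v_k$ and summing gives $\Lambda^*\leq V$. Conversely, let $l$ be the last level with $N_l\geq n^\eta$. For each cell $B$ of that level, send a job with type in $X_B$ to $k\in S_B$ with probability $v_k/V_B$. The load on $k$ is at most $\Lambda(1+G_l)|X_B|/V_B=\Lambda(1+G_l)/V'$. Hence $\Lambda^*\geq V'/(1+G_l)$.
\end{proof}

\section{A Lower Bound for All Dispatching Policies}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\bar\varepsilon=1-\Lambda/V$. Lemma~\ref{lem:capacity} with $\eta=\theta^m$ gives
\begin{equation}\label{eq:ebar}
\bar\varepsilon\leq\varepsilon+C\big(n^{-b_m}+n^{-1}\log n\big).
\end{equation}
Let $Q=\sum_kq_k$, and consider a policy with $\av Q<\infty$. Then $\EE[Q(T)]=o(T)$. Indeed, $\EE[Q(t)]$ decreases at rate at most $n\mu_{\max}$. If $\EE[Q(T)]\geq aT$ for a fixed $a>0$ and arbitrarily large $T$, the integral of $\EE[Q(t)]$ over $[T,2T]$ would be of order at least $T^2$.

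Let $e_k(t)$ be the total effort of server $k$. Let $\Gamma(t)$ be the rate at which extra work is being admitted, that is, $\Lambda$ times the conditional mean of $p(x)g_k(x)$ for a job arriving at time $t$ and the server $k$ chosen for it. The sum of $p(x)(1+g_k(x))$ over the jobs present is at most $CQ$. By \eqref{eq:rates}, its drift is $\Lambda+\Gamma-\sum_kv_ke_k$. Therefore
\begin{equation}\label{eq:budget}
\Big\langle\Gamma+\sum_kv_k(1-e_k)\Big\rangle=V-\Lambda\leq Cn\bar\varepsilon .
\end{equation}

Let $n_j(t)$ be the number of servers with exactly $j$ jobs. By \eqref{eq:budget}, $\av{n_0}\leq Cn\bar\varepsilon$. Fix $a\in(0,1]$. For each server, the types with $g_k(x)\leq a$ have probability at most $Ca^{1/\gamma}$. Jobs with extra-work factor $g_k(x)>a$ are admitted at total rate at most $C\Gamma/a$. Hence transitions of a queue from $j$ to $j+1$ occur at total rate at most
\[
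Cna^{1/\gamma}n_j+C\Gamma/a.
\]
Transitions from $j+1$ to $j$ occur at total rate at least $\mu_{\min}\big(n_{j+1}-\sum_k(1-e_k)\big)$. Since the system starts empty, they never outnumber the upward ones. With \eqref{eq:budget}, this gives
\[
\av{n_{j+1}}\leq Cna^{1/\gamma}\av{n_j}+Cn\bar\varepsilon/a .
\]
Choose $a=n^{-b_{j+1}}$. By \eqref{eq:exponents}, $na^{1/\gamma}=n^{\theta^{j+1}}=n^{b_{j+1}-b_j}$. Induction now yields $\av{n_j}\leq Cn\bar\varepsilon\,n^{b_j}$ for $0\leq j<m$.

Finally, $Q\geq mn-m\sum_{j<m}n_j$, so $\av Q/n\geq m-C\bar\varepsilon\,n^{b_{m-1}}$. The result follows from \eqref{eq:ebar}, because $b_{m-1}<\min\{b_m,1\}$.
\end{proof}

\section{Analysis of the Hierarchical JSQ Policy}

Fix $m$ with $b_{m-1}<1$, and $\delta\in(0,1/4)$. We construct a policy with at most $m+2\delta+o(1)$ jobs per server on average. All statements in this section are for large $n$.

\subsection{Construction of the Policy}

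Let $R=(\log n)^2$ and $T_0=n^{10}$, and define
\[
l_j=\lfloor(1-\theta^{j+1})\log_2n\rfloor\quad(0\leq j<m),\qquad L=l_{m-1},\qquad l_*=\lceil\log_2\log n\rceil .
\]
Then $l_*<l_0<\cdots<l_{m-1}$. We use Lemma~\ref{lem:cells} with $\eta=\theta^m$. Cells of level $L$ are called \emph{leaves}, and cells of level $l_*$ are called \emph{districts}. Only levels from $l_*$ to $L$ are used. Set
\[
u_j=n^{b_j-b_m}\quad(0\leq j\leq m),\qquad\zeta=n^{-b_m}+(\log n)^5/n .
\]
For $0\leq j<m$, these choices give
\begin{equation}\label{eq:scales}
N_{l_j}\asymp\frac{u_{j+1}}{u_j},\qquad u_{j+1}G_{l_j}\leq C\zeta,\qquad u_{j+1}N_{l_j}\geq1 .
\end{equation}
The first two relations follow from $N_{l_j}\asymp n^{\theta^{j+1}}$ and $2^{-\gamma l_j}\asymp n^{-b_{j+1}}$. The third holds because $b_m-b_{j+1}=\theta^{j+1}b_{m-j-1}\leq\theta^{j+1}$.

With constants $A_1,A_2\geq1$ to be chosen in that order, put
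\[
\varphi=\frac{\delta v_{\min}}{8mv_{\max}},\qquad\omega=A_2\zeta,\qquad
\beta_l=A_1\Big(\zeta+\sum_{j\leq m-2:\ l_j\leq l}u_{j+1}\Big)+\frac{R^2}{N_l}\quad(l_*\leq l<L).
\]
Both $\omega$ and $\sum_l\beta_l$ are at most $n^{-c}$. We assume $\varepsilon\geq\omega+v_{\max}/V$, which is implied by the hypothesis of Theorem~\ref{thm:main}(b) for a suitable $C_{m,\delta}$. Then $\Lambda\leq(1-\omega)V'$.

The policy alternates between regular phases and resets. It uses \emph{virtual jobs}, a familiar device (see, e.g., \cite{AS}). These occupy places in the queues and are counted in $q_k$, but serving one just means idling. Each job at a main server carries a \emph{work} $w$. Servers work FCFS, and server $k$ completes a job of work $w$ at rate $v_k/w$.

A regular phase starts, at a time we label $0$, from a fixed state containing only virtual jobs. In each leaf $B$, exactly $\lceil\delta|S_B|\rceil$ servers have $m+1$ jobs and the rest have $m$. Each of these jobs has work $p(x)(1+G_L)$ for some $x\in X_B$. For every cell $B$, let $Q_B(t)$ be the number of jobs at its servers, and let $U_B(t)$ be their total work minus its initial value.

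\medskip\noindent\emph{Arrivals.} In district $D$, let $\chi=1$ if $U_D(t-)<0$ and $\chi=-1$ otherwise. Virtual arrivals are added so that jobs with types in $X_D$ arrive with total intensity $(1+\chi\omega)V'\alpha(dx)$. For every cell $B\subset D$, the sizes $p(x)$ of jobs with types in $X_B$ then accumulate at mean rate $(1+\chi\omega)V_B$.

\medskip\noindent\emph{Routing.} Let $B_l(x)$ be the cell of level $l$ whose box contains $x$. Each arrival independently receives at most one mark. It is marked ``rescue $j$'' with probability $\varphi$, for each $0\leq j\leq m-2$, and ``balance $l$'' with probability $\beta_l$, for each $l_*\leq l<L$. A job of type $x$ is routed as follows.
\begin{enumerate}
\item An unmarked job goes to the leaf $B_L(x)$, with work $p(x)(1+G_L)$.
\item A job marked ``rescue $j$'' goes to a server in $B_{l_j}(x)$ with at most $j$ jobs, if there is one, with work $p(x)(1+G_{l_j})$. We call this a \emph{$j$-rescue}. If there is no such server, the job is routed as in rule 1.
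\item A job marked ``balance $l$'' goes to the child $B$ of $B_l(x)$ with the smaller value of $U_B/V_B$. Inside that child a leaf is drawn with probability proportional to its total speed. The job has work $p(x)(1+G_l)$.
\end{enumerate}
A job sent to a leaf joins a shortest queue there, and all ties are broken in a fixed order. By Lemma~\ref{lem:cells}, we always have $v_k/w\leq\mu_k(x)$, so the prescribed service rates are feasible.

\medskip\noindent\emph{Resets.} For a cell $B$ and $0\leq j<m$, define the deficit
\[
z_j(B):=\sum_{k\in S_B}(j+1-q_k)^+ .
\]
The regular phase ends at the first time $\tau$ at which one of the following conditions fails:
\begin{align}
(m+\delta/2)|S_B|\leq Q_B\leq(m+2\delta)|S_B|&\qquad\text{for every leaf }B,\label{eq:stop1}\\
z_j(B)\leq R^2&\qquad\text{for every }j<m\text{ and every cell }B\text{ of level }l_j.\label{eq:stop2}
\end{align}
Virtual arrivals then stop, and all real arrivals go to the reserve until the main servers are empty. A new regular phase starts at that moment. The reserve works FCFS at full effort.

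\medskip
Two observations will be used repeatedly. First, \eqref{eq:stop1} ensures that a shortest queue in any leaf has at most $m$ jobs. Hence no main server ever holds more than $m+1$ jobs. Second, $G_{l_*}\to0$, and the boxes of the districts have diameters tending to zero. Hence there are numbers $p_D\asymp1$ such that, uniformly over all jobs in district $D$,
\begin{equation}\label{eq:flat}
p(x)=(1+o(1))p_D,\qquad w=(1+o(1))p_D .
\end{equation}

\subsection{Concentration Estimates}

We consider one regular phase. Its \emph{events} are its arrivals and completions. A statement holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^Ce^{-R}$. This property is preserved when polynomially many statements are combined. Times below range over $0\leq s\leq t\leq\tau\wedge T_0$, and we abbreviate
\[
H:=t-s+R^4 .
\]
The next lemma follows from standard exponential martingales. Its proof is in Appendix~\ref{app:conc}.

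\begin{lemma}\label{lem:conc}
Consider processes that jump only at events. Each of the following holds w.h.p., simultaneously for all $s$ and $t$.
\begin{enumerate}[(a)]
\item A counting process with intensity $a(\cdot)$ has at most $2\int_s^ta+R$ jumps in $(s,t]$.
\item Let $M$ be a compensated sum of jumps of size at most $C$, occurring with intensity at most $CN$. For a given $\beta\in(0,1]$,
\[
|M(t)-M(s)|\leq\beta N(t-s)+CR/\beta .
\]
\item Let $Z\geq0$ start at $0$, have jumps $\pm1$, and be at most $R^2$ before $\tau$. Suppose that, for a constant $h>0$, its upward intensity satisfies $a(\cdot)\leq(1-\varphi)h$, and its downward intensity is at least $h$ when $Z>0$. Then
\[
Z(t)\leq CR,\qquad\int_s^tZ\leq\frac Ch\Big(\int_s^ta+R^4\Big).
\]
\end{enumerate}
\end{lemma}

\subsection{Short Queues and Rescues}

We first show that short queues are as rare as the calculation in Section~4 predicts. The constants in this subsection do not depend on $A_1$ or $A_2$.

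\begin{lemma}\label{lem:short}
The following hold w.h.p.\ for all $s$ and $t$.
\begin{enumerate}[(a)]
\item If $B$ has level $l_j$, then $z_j(B)\leq CR$ at time $t$, and $\int_s^tz_j(B)\leq Cu_{j+1}H$.
\item If $B$ has any level $l$, then $\int_s^tz_j(B)\leq C(u_jN_l+1)H$ for all $j<m$.
\item If $B$ has level $l$ and $j\leq m-2$, then at most $C(u_{j+1}N_l+1)H$ of the $j$-rescues in $(s,t]$ go to servers in $B$. If $l>l_j$, the same bound holds for the number of $j$-rescues whose job has its type in $X_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by downward induction on $j$. Let $j=m-1$, so that $B$ is a leaf in some district $D$. By \eqref{eq:stop1}, at least $\delta|S_B|/2$ of its servers hold $m+1$ jobs. Completions at these servers do not change $z_{m-1}(B)$, and their total speed is at least $4m\varphi V_B$. By \eqref{eq:flat}, the upward intensity of $z_{m-1}(B)$ is at most $(1-4m\varphi+o(1))V_B/p_D$.

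When $z_{m-1}(B)>0$, every unmarked arrival with type in $X_B$ lowers it. These arrivals have intensity at least $h=(1-2m\varphi)V_B/p_D$. Lemma~\ref{lem:conc}(c) applies, and gives $z_{m-1}(B)\leq CR$ and $\int_s^tz_{m-1}(B)\leq CH$. Since $u_m=1$, this is (a).

Now let $j\leq m-2$. For any cell $B$, the deficit $z_j(B)$ rises only through a completion at a server with at most $j+1$ jobs. Its upward intensity therefore satisfies
\begin{equation}\label{eq:up}
a\leq\mu_{\max}z_{j+1}(B).
\end{equation}
Suppose $B$ has level $l_j$. It contains $N_{l_j}/N_{l_{j+1}}$ cells of level $l_{j+1}$, so \eqref{eq:stop2} gives $a=o(N_{l_j})$. When $z_j(B)>0$, every arrival in $X_B$ marked ``rescue $j$'' lowers it. Thus Lemma~\ref{lem:conc}(c) applies with $h=cN_{l_j}$, and $z_j(B)\leq CR$. By the induction hypothesis and \eqref{eq:scales},
\[
\int_s^tz_j(B)\leq\frac C{N_{l_j}}\Big(\frac{N_{l_j}}{N_{l_{j+1}}}u_{j+2}H+R^4\Big)\leq Cu_{j+1}H .
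\]

For (b), note that any cell of level $l$ is covered by at most $N_l/N_{l_j}+1$ cells of level $l_j$. Sum (a) over them and use \eqref{eq:scales}. The same covering gives $z_j(B)\leq R^2(u_{j+1}N_l+1)$ before $\tau$.

For (c), each $j$-rescue into $B$ lowers $z_j(B)$. Their number in $(s,t]$ is thus at most the value of $z_j(B)$ at time $s$ plus the number of its upward jumps. The latter is at most $C(u_{j+1}N_l+1)H$, by \eqref{eq:up}, part (b) and Lemma~\ref{lem:conc}(a).

Finally, let $l>l_j$, and let $\hat B$ be the cell of level $l_j$ containing $B$. A $j$-rescue with type in $X_B$ can occur only when $z_j(\hat B)\geq1$. Such rescues therefore have intensity at most $CN_lz_j(\hat B)$. Part (a) and Lemma~\ref{lem:conc}(a) complete the proof.
\end{proof}

\subsection{Balance of the Load across Cells}

Define the \emph{nominal} destination and work of a job to be the actual ones, except that a rescued job is recorded as if rule 1 had been applied to it. Let $\lambda_B(t)$ be the mean rate at which nominal work is assigned to the cell $B$. A busy server $k$ completes work at mean rate $v_k$. We can therefore write
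\begin{equation}\label{eq:decomp}
U_B(t)=\int_0^t(\lambda_B-V_B)+M_B(t)+E_B(t).
\end{equation}
Here $M_B$ is the compensated sum of nominal work assigned minus actual work completed. The error $E_B$ is the sum of two terms: actual minus nominal work assigned to $B$, and the time integral of the total speed of the empty servers in $B$. If $B$ has level $l$, the jumps of $M_B$ are bounded by $C$ and have intensity at most $CN_l$.

\begin{lemma}\label{lem:error}
With high probability, for all $s$, $t$ and all cells $B$, if $B$ has level $l$ then
\[
|E_B(t)-E_B(s)|\leq C\Big[\Big(\zeta+\sum_{j\leq m-2:\ l_j<l}u_{j+1}\Big)N_l+1\Big]H,
\]
where $C$ does not depend on $A_1$ or $A_2$.
\end{lemma}

\begin{proof}
The empty servers contribute at most $v_{\max}\int_s^tz_0(B)\leq C(\zeta N_l+1)H$, by Lemma~\ref{lem:short}(b).

If $l\leq l_j$, the nominal and actual destinations of a $j$-rescue are either both inside $B$ or both outside. Each $j$-rescue into $B$ then contributes at most $CG_{l_j}$. By Lemma~\ref{lem:short}(c) and \eqref{eq:scales}, the total is at most $C(\zeta N_l+1)H$.

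If $l>l_j$, a $j$-rescue contributes at most $C$, and only if it goes to $B$ or its type is in $X_B$. Lemma~\ref{lem:short}(c) bounds the number of such rescues.
\end{proof}

\begin{lemma}\label{lem:balance}
The constants $A_1$ and $A_2$ can be chosen so that $\tau>T_0$ w.h.p.
\end{lemma}

\begin{proof}
\emph{Step 1: two children of one cell.} Let $B$ have level $l<L$ and children $B'$ and $B''$. Define
\[
Y_B:=V_B\Big(\frac{U_{B'}}{V_{B'}}-\frac{U_{B''}}{V_{B''}}\Big).
\]
Apart from jobs marked ``balance $l$'', the two children receive nominal work at the same mean rate per unit of speed. Indeed, jobs with no balance mark, or with a balance mark of level above $l$, are nominally assigned to the child whose box contains their type. Their work arrives in proportion to $|X_{B'}|$ and $|X_{B''}|$, and hence to $V_{B'}$ and $V_{B''}$. Jobs with a balance mark of level below $l$ that enter $B$ are divided in the same proportion by rule 3.

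When $Y_B>0$, all jobs in $X_B$ marked ``balance $l$'' go to $B''$. So the integral terms in \eqref{eq:decomp} give $Y_B$ a drift of at most $-3c_1\beta_lN_l$, for a constant $c_1>0$ independent of $A_1$ and $A_2$.

The ratios $V_B/V_{B'}$ and $V_B/V_{B''}$ are bounded. Apply Lemma~\ref{lem:error} to the two children, which have level $l+1$. For $A_1$ large enough, their errors change $Y_B$ by at most $c_1\beta_lN_lH$ over $(s,t]$. We fix such an $A_1$. By Lemma~\ref{lem:conc}(b), their martingales change $Y_B$ by at most $c_1\beta_lN_l(t-s)+CR/\beta_l$.

If $Y_B(t)>0$, let $s$ be the last time at which $Y_B$ became positive. Then $Y_B(s)\leq C$, and the preceding estimates give
\[
Y_B(t)\leq C+c_1\beta_lN_lR^4+CR/\beta_l .
\]
The argument for $-Y_B$ is symmetric. Since $R^2/N_l\leq\beta_l\leq n^{-c}$, we obtain
\begin{equation}\label{eq:siblings}
|Y_B(t)|/V_B\leq C/R .
\end{equation}

\emph{Step 2: a district.} No job leaves its district $D$ during a regular phase. Hence $\lambda_D=(1+\chi\omega)(1+\sigma)V_D$, where
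\[
\sigma=\Big(1-\sum_l\beta_l\Big)G_L+\sum_l\beta_lG_l .
\]
We claim that $\sigma\leq C\zeta$, with $C$ independent of $A_2$. We have $G_L\leq C\zeta$. The terms $n^{-1}\log n$ in the $G_l$ contribute at most $C\zeta$ because $\sum_l\beta_l\leq1$. Summing geometric series and using \eqref{eq:scales},
\[
\sum_l2^{-\gamma l}\Big(\zeta+\sum_{j\leq m-2:\ l_j\leq l}u_{j+1}\Big)\leq C\zeta+C\sum_{j\leq m-2}u_{j+1}2^{-\gamma l_j}\leq C\zeta .
\]
Finally, $2^{-\gamma l}/N_l$ is monotone in $l$, so
\[
R^2\sum_l\frac{2^{-\gamma l}}{N_l}\leq R^2L\Big(\frac1n+\frac{2^{-\gamma L}}{N_L}\Big)\leq C\zeta .
\]
This proves the claim.

Choose $A_2$ so large that $\sigma\leq\omega/2$. Then $\lambda_D-V_D\leq-\omega V_D/2$ when $U_D>0$, and $\lambda_D-V_D\geq\omega V_D$ when $U_D<0$. We have $l_*<l_0$ and $\zeta N_{l_*}\geq cR^2$, so Lemma~\ref{lem:error} bounds the change in $E_D$ by $C\zeta N_{l_*}H$. Increasing $A_2$ makes this at most $\omega V_DH/6$. By Lemma~\ref{lem:conc}(b), the change in $M_D$ is at most $\omega V_D(t-s)/6+CR/\omega$. Considering the last time at which $U_D$ acquired its present sign, we get
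\begin{equation}\label{eq:district}
\frac{|U_D(t)|}{V_D}\leq C\Big(\frac1{N_{l_*}}+\omega R^4+\frac R{\omega N_{l_*}}\Big)\leq\frac CR .
\end{equation}

\emph{Step 3: the leaves.} The ratio $U_B/V_B$ is a weighted average of the corresponding ratios for the two children. It therefore differs from each of them by at most $|Y_B|/V_B$. Descending from a district, \eqref{eq:siblings} and \eqref{eq:district} show that every leaf $B$ satisfies
\[
|U_B(t)|/V_B\leq C(L+1)/R\to0 .
\]
By \eqref{eq:flat} and the choice of initial state, $Q_B(t)=(m+\delta+o(1))|S_B|$.

All these bounds hold w.h.p.\ up to and including time $\tau\wedge T_0$. Hence \eqref{eq:stop1} holds at that time. So does \eqref{eq:stop2}, by Lemma~\ref{lem:short}(a). It follows that $\tau>T_0$.
\end{proof}

\subsection{Proofs of the Upper Bounds}

It remains to account for the resets. The next lemma is proved in Appendix~\ref{app:reserve}.

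\begin{lemma}\label{lem:reserve}
If $\PP(\tau>T_0)\geq1/2$, the long-run mean number of jobs at the reserve is at most $Cn^{-5}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By \eqref{eq:stop1}, the main servers never hold more than $(m+2\delta)n+1$ jobs. Lemmas~\ref{lem:balance} and~\ref{lem:reserve} give $\cL_n(\varepsilon)\leq m+2\delta+o(1)$. Replacing $\delta$ by $\min\{\delta/3,1/5\}$ proves the bound.

To use non-idling FCFS servers, the dispatcher runs the construction as a simulation and copies its routing decisions. A real job at a main server is given a simulated duration equal to its actual duration multiplied by $\mu_k(x)w/v_k\geq1$. This duration is exponential with the required rate. By induction along each queue, no job departs earlier in the simulation than in reality. The simulation therefore uses only durations that have already been observed, and its queues dominate the real ones.
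\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
For any policy with a finite long-run mean, the total size $\sum p(x)$ of the jobs present has expectation $o(T)$ at time $T$, as in Section~6. Its drift is at least $\Lambda-\sum_kv_ke_k$. Hence $\av{\sum_k(1-e_k)}\leq(V-\Lambda)/v_{\min}=o(n)$, and $\liminf_n\cL_n^{\rm sh}(n^{-b})\geq1$.

For the upper bound, choose $\eta\in(0,1)$ with $\gamma(1-\eta)>b$. Use the construction above with $m=1$, so that there are no rescues, but with
\[
L=\lfloor(1-\eta)\log_2n\rfloor,\qquad\zeta=2^{-\gamma L}+(\log n)^5/n=o(n^{-b}).
\]
Give each leaf one shared FCFS buffer, and drop condition \eqref{eq:stop2}. Before $\tau$, each leaf has more jobs than servers, so no main server is empty and $E_B\equiv0$ in \eqref{eq:decomp}. The proof of Lemma~\ref{lem:balance} then applies without Lemmas~\ref{lem:short} and~\ref{lem:error}. It uses only $G_L\leq C\zeta$, $(\log n)^5/n\leq\zeta\leq n^{-c}$ and $N_L\geq n^c$. Lemma~\ref{lem:reserve} is also unchanged. Thus $\limsup_n\cL_n^{\rm sh}(n^{-b})\leq1+2\delta$ for every $\delta\in(0,1/4)$. The statement about the ratio follows from Corollary~\ref{cor:stairs}.
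\end{proof}

\section{Conclusion}

We studied many-server load balancing in which each job and each server has its own type. Heterogeneity in speed alone is known to preserve vanishing waiting almost up to load $1-1/n$. Interactions between jobs and servers make delay unavoidable much earlier. The optimal response time rises by one full service time at each exponent $b_m<1$. These exponents depend only on the dimension of the types and on the order of the efficiency loss. The distributions of sizes and speeds affect only constants.

Several questions are not settled here. When $\varepsilon$ is a constant multiple of $n^{-b_m}$ with $b_m<1$, Theorem~\ref{thm:main} places the limit points between $m$ and $m+1$, but it does not identify them. For $b\geq\gamma$ we prove that the delay diverges, but we do not find its growth rate. It would also be valuable to remove the regularity required in Assumption~\ref{asm} when $d\geq2$. Finally, our lower bound uses the unpredictability of exponential service. A dispatcher that can foresee completions may be able to avoid some of the steps.

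\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:cells}}\label{app:cells}

For a cell of level $l$, $V_B$ is a sum of independent variables in $[0,v_{\max}]$. Its mean is $\bar v(n-1)2^{-l}$ and its variance is at most $CN_l$. There are at most $2n$ cells under consideration. Bernstein's inequality and the Borel--Cantelli lemma show that almost surely, for all large $n$ and all these cells,
\[
\Big|\frac{V_B}{\bar vN_l}-1\Big|\leq C\kappa_l,\qquad\kappa_l:=\sqrt{\frac{\log n}{N_l}} .
\]
This gives $V_B\asymp|S_B|\asymp N_l$.

Define the boxes recursively. When $B$ is halved into $B'$ and $B''$, cut $X_B$ along the same coordinate, in the same order, in the ratio $V_{B'}:V_{B''}$. Properties (i) and (ii) follow.

Let $\Delta_l$ be the largest difference between corresponding endpoints of the sides of $B$ and $X_B$, over the cells of level $l$. The cut is made at a fraction $\xi=1/2+O(\kappa_l)$ of a side of $X_B$. It is within $\Delta_l$ of the point at the same fraction of the side of $B$, which in turn is within $C\kappa_l2^{-l/d}$ of the midpoint. Hence $\Delta_{l+1}\leq\Delta_l+C\kappa_l2^{-l/d}$, and
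\[
\Delta_l\leq C\sqrt{\frac{\log n}n}\ \sum_{i<l}2^{i(1/2-1/d)} .
\]
For $d=1$ this is at most $C\sqrt{\log n/n}$. For $d\geq2$ it is at most $Cl\kappa_l2^{-l/d}\leq2^{-l/d}$. The cell $B$ has diameter at most $C2^{-l/d}$. Property (iii) now follows from \eqref{eq:rates}, using $r\geq2$ when $d=1$. \qed

\section{Proofs of Results Presented in Section 7}

\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Give each event up to time $\tau$ a score $\xi\in[-1,1]$ that depends on the event and on the past. Let $\int_0^t\rho$ be the compensator of the sum of $e^\xi-1$ over the events up to time $t$. We claim that w.h.p., for all $s$ and $t$,
\begin{equation}\label{eq:score}
\sum_{\text{events in }(s,t]}\xi\leq\int_s^t\rho+R .
\end{equation}
Let $S(t)$ be the sum of the scores up to time $t$ minus $\int_0^t\rho$. Then $e^S$ is a positive local martingale. After any stopping time, the probability that $S$ ever increases by more than $R-C$ is at most $e^{C-R}$. Apply this at all event times and all multiples of $1/n$ in $[0,T_0]$. Events have intensity at most $Cn$, so the expected number of these times is at most $CnT_0$. Also $|\rho|\leq Cn$, so $S$ rises by at most a constant from any time $s$ up to and including the next such time. A union bound proves \eqref{eq:score}. Below we use $e^\xi-1\leq\xi+\xi^2$.

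For (a), give score $1$ to the counted events. For (b), use the score $\pm c\beta$ times the jump, with $c$ small. The mean rate of $\xi^2$ is then at most $c\beta^2N$, and dividing \eqref{eq:score} by $c\beta$ gives the bound.

For (c), first give a jump of $Z$ from a positive state the score $\vartheta$ times the jump, where $\vartheta=\varphi/2$. Then $\rho\leq h\vartheta(-\varphi+2\vartheta)=0$. Applying \eqref{eq:score} from the last jump out of $0$ gives $Z(t)\leq1+R/\vartheta$.

Next, use the score $\vartheta$ times the jump of $Z^2$, where now $\vartheta=\varphi/(26R^2)$. A downward intensity larger than $h$ only lowers $\rho$. Thus, for $1\leq Z\leq R^2$,
\begin{align*}
\rho&\leq\vartheta\big[a(2Z+1)-h(2Z-1)\big]+13\vartheta^2hZ^2\\
&\leq\vartheta\big[2a-\varphi hZ\big]+13\vartheta^2R^2hZ=\vartheta\big[2a-\varphi hZ/2\big].
\end{align*}
The last bound also holds when $Z=0$. For $s<\tau$, \eqref{eq:score} gives
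\[
\frac{\varphi h}2\int_s^tZ\leq2\int_s^ta+Z(s)^2+\frac R\vartheta\leq2\int_s^ta+CR^4 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:reserve}}\label{app:reserve}

Let $W_i$ be the remaining service time of all jobs at the reserve when the $i$th reset begins, so that $W_1=0$. Let $J_i$ be the number of jobs sent there during that reset, and let $P_i$ be their total service time. Let $\mathcal F_i$ contain the history up to the start of the reset, together with the service times of all jobs already sent to the reserve.

The length of a reset is at most the sum of $Cn$ exponential times whose rates are bounded below. Arrivals are Poisson with rate at most $Cn$ and are independent of these times. Hence $\EE[J_i^2+P_i^2\mid\mathcal F_i]\leq Cn^4$.

Let $F_i$ be the event that the next regular phase lasts longer than $T_0$. It is independent of $\mathcal F_i$, and it has probability at least $1/2$. Since $W_{i+1}\leq(W_i+P_i-n^3\II(F_i))^+$, for large $n$ we have
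\[
\EE[W_{i+1}^2-W_i^2\mid\mathcal F_i]\leq-n^3W_i/2+Cn^6 .
\]
Let $I(T)$ be the number of resets begun by time $T$. The event $\{i\leq I(T)\}$ belongs to $\mathcal F_i$. Summing over $i\leq I(T)\wedge i_0$ and letting $i_0\to\infty$ gives
\[
\EE\Big[\sum_{i\leq I(T)}W_i\Big]\leq Cn^3\,\EE[I(T)].
\]
The jobs of the $i$th reset spend total time at most $J_i(W_i+P_i)$ at the reserve. The expected total for all resets begun by time $T$ is therefore at most $Cn^5\EE[I(T)]$.

Of the regular phases begun by time $T$, at most $T/T_0+1$ last longer than $T_0$. Each does so with conditional probability at least $1/2$. Thus $\EE[I(T)]\leq2(T/T_0+1)$. Dividing by $T$ and recalling that $T_0=n^{10}$ proves the lemma. \qed

\section{Verification of the Examples}\label{app:examples}

\emph{Example (E1).} Let $f_1$ and $f_2$ be the densities of the job and server types. For $\kappa>0$, solve
\[
\kappa f_1(T(z))\,T'(z)=f_2(z)K(T(z),z),\qquad T(0)=0,
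\]
with $f_1(x)$ and $K(x,z)$ held constant in $x$ beyond $x=1$. The value $T(1)$ is continuous in $\kappa$, and it tends to $\infty$ and $0$ as $\kappa$ tends to $0$ and $\infty$. Choose $\kappa$ with $T(1)=1$. Then $T$ is an increasing bi-Lipschitz bijection of $[0,1]$.

Write $K_1=\partial_x\log K$. Define $p$ by $(\log p)'(x)=-K_1(x,T^{-1}(x))$ and $\int pf_1=1$. Put $y_k=T(z_k)$ and $v_k=p(y_k)\mu_k(y_k)$. Then
\[
\log(1+g_k(x))=\int_x^{y_k}\big[K_1(u,z_k)-K_1(u,T^{-1}(u))\big]\,du\asymp|x-y_k|^2,
\]
because $\partial_zK_1$ is bounded away from $0$ and $\infty$. The differential equation says that the speed-weighted density of $y_k$ is proportional to $pf_1$. Hence Assumption~\ref{asm} holds.

\emph{Example (E2).} Let $\psi$ be any $C^2$ function on the cube with positive definite Hessian. Let $y_k$ have any positive Lipschitz density $f_2$, and put $z_k=\nabla\psi(y_k)$. Let the job types have density proportional to $f_2(x)e^{x\cdot\nabla\psi(x)}$. Take $p$ proportional to $e^{-\psi}$, and $v_k=p(y_k)\mu_k(y_k)$. Then
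\[
\log(1+g_k(x))=\psi(x)-\psi(y_k)-\nabla\psi(y_k)\cdot(x-y_k)\asymp|x-y_k|^2 .
\]
Both densities in Assumption~\ref{asm}(ii) are proportional to $p(x)f_2(x)e^{x\cdot\nabla\psi(x)}$, as required.

\end{document}
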